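\documentclass[11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1.2in]{geometry}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{ques}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\nn}{{\mathfrak n}}
\newcommand{\pp}{{\mathfrak p}}
\newcommand{\fS}{{\mathfrak S}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Ass}{Ass}

\title[The nonarchimedean Singer--Wermer problem]{The nonarchimedean Singer--Wermer problem and automatic continuity for Tate rings}
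\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be any commutative Banach algebra over a nonarchimedean field of characteristic zero. We prove that every derivation of $A$, continuous or not, preserves the Jacobson radical, and that modulo the radical it is continuous off finitely many field factors. For uniform Tate rings of any characteristic we show that all differential operators and all ring isomorphisms are continuous off finitely many field factors. In particular, a perfectoid Tate ring without field factors has no nonzero derivations, and its topology is determined by its ring structure. We also remove the finiteness hypotheses from R\k{a}czka's criterion for continuity of differential operators.
\end{abstract}

\maketitle

\section{Introduction}

Two central results on commutative complex Banach algebras say that a semisimple algebra has only one complete norm topology, and that every derivation, continuous or not, maps into the Jacobson radical. The second is the Singer--Wermer conjecture, proved by M.~P.~Thomas \cite{Thomas}. Over a nonarchimedean field, F.~R\k{a}czka \cite{Raczka} has used methods from this theory to decide when the differential operators over a \emph{noetherian} Banach algebra of characteristic zero are continuous. Many rings of current interest in nonarchimedean geometry, perfectoid rings above all, are far from noetherian. This leads to the following.

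\begin{ques}
What do the Singer--Wermer conjecture and the uniqueness of the topology become for nonarchimedean Banach rings that satisfy no finiteness condition?
\end{ques}

Two examples show what can be hoped for. The Tate algebra $K\langle T\rangle$ has zero radical and a nonzero derivation $d/dT$, so derivations need not map \emph{into} the radical. The field $\CC_p$ has discontinuous $\QQ_p$-linear derivations and automorphisms, so direct factors which are fields must be set aside. We prove that there are no further obstructions.

All rings are commutative and unital, and $J(A)$ is the Jacobson radical. Derivations are only assumed to be additive. A property of a map defined on $A$ holds \emph{off finitely many fields} if it holds on $A'$ for some decomposition $A=A'\times L_1\times\dots\times L_r$, where $r\geq0$ and the $L_i$ are fields.

\begin{thm}\label{MainSW}
Let $K$ be a non-trivially valued nonarchimedean field of characteristic zero, let $A$ be a Banach $K$-algebra, and let $\delta:A\to A$ be a derivation. Then:
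\begin{enumerate}
\item $\delta(J(A))\subset J(A)$.
\item The induced derivation of $A/J(A)$ is continuous off finitely many fields.
\end{enumerate}
\end{thm}

The next theorem needs no base field and holds in every characteristic. Tate rings are always assumed to be complete, and differential operators are taken in the sense of Grothendieck.

\begin{thm}\label{MainUniform}
Let $A$ be a uniform Tate ring. Then:
\begin{enumerate}
\item Every $\ZZ$-linear differential operator $A\to A$ is continuous off finitely many fields.
\item Every ring isomorphism from $A$ to a Tate ring $B$ is a homeomorphism off finitely many fields.
\item If $B$ is also uniform, the fields in (2) can be taken to be algebraically closed. The ring $A$ has a discontinuous automorphism if and only if one of its direct factors is an algebraically closed field.
\end{enumerate}
Moreover, (1) and (2) hold for every Tate ring $A$ with $J(A)=0$.
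\end{thm}

\begin{cor}\label{MainPerfectoid}
Let $A$ be a perfectoid Tate ring, none of whose direct factors is a field. Then $A$ is a Tate ring for no topology other than the given one. In particular, the subring $A^\circ$ and the tilt $A^\flat$ depend only on the abstract ring $A$. Furthermore, every derivation of $A$ is zero.
\end{cor}

Finally, we return to the problem of \cite{Raczka}. Write $\cl$ for topological closure. We call a Banach $A$-module $N$ \emph{Krull separated} if
\begin{equation}\label{Krull}
\bigcap_{\mm}\ \bigcap_{k\geq1}\cl(\mm^kN)=0,
\end{equation}
where $\mm$ runs over the maximal ideals of $A$. This holds for all finitely generated modules when $A$ is noetherian. As we shall see, it also holds for $N=A$ when $A$ is uniform.

\begin{thm}\label{MainModules}
Let $K$ and $A$ be as in Theorem \ref{MainSW}. Let $M,N$ be Banach $A$-modules, with $N$ Krull separated. Then the following are equivalent:
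\begin{enumerate}
\item Some $K$-linear differential operator $M\to N$ is discontinuous.
\item There are a maximal ideal $\mm\in\Ass_A(N)$ and an integer $k\geq1$ such that $\mm^kM$ is not a closed subspace of finite codimension in $M$.
\end{enumerate}
The implication (1)$\implies$(2) holds in every characteristic.
\end{thm}

\begin{ex}
Let $A$ be noetherian and let $M,N$ be finitely generated. All submodules are closed \cite[Section 3.7]{BGR}, so \eqref{Krull} is Krull's intersection theorem. The subspace $\mm^kM$ has infinite codimension exactly when $\mm$ lies in the support of $M$ and $[A/\mm:K]=\infty$. Thus Theorem \ref{MainModules} contains the main theorems of \cite{Raczka}.
\end{ex}

The hardest statement is Theorem \ref{MainSW}~(1). A counterexample leads to a non-unit $z$ with $\delta(z)$ invertible modulo $z$ and $z^k\in\cl(z^{k+1}A)$. Taylor expansion in $z$ forces certain fractions with denominator $z^k$ to satisfy a multilinear equation over $A$. By Baire's theorem the coefficients of these equations are bounded on a somewhere dense set, and from this we extract a bounded approximate identity for the ideal $I=\cl(z^kA)$. A factorization argument gives $I=I^2$. Hence $I$ is invariant under $\delta$, which is absurd. The key to Theorem \ref{MainUniform} is an estimate for the distance from a unit to the non-units, which shows that all uniform Tate rings have zero radical.

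\section{The complex theory and earlier nonarchimedean results}

In 1955 I.~M.~Singer and J.~Wermer \cite{SW} proved that continuous derivations of commutative complex Banach algebras take values in the radical. Given their theorem, their conjecture for arbitrary derivations amounts to two assertions: the radical is preserved, and the derivation induced on the quotient is continuous. B.~E.~Johnson \cite{Johnson} proved the second assertion in 1969, and Thomas \cite{Thomas} the first in 1988. Theorem \ref{MainSW} is the nonarchimedean form of both. Exceptional direct factors also occur over $\CC$ once linearity is dropped, as in the work of I.~Kaplansky \cite{Kaplansky} on ring isomorphisms and of Johnson--Sinclair \cite{JS} on additive derivations. The monograph \cite{Dales} gives a full account.

\medskip

The complex theory rests on the Gelfand--Mazur theorem: all residue fields are $\CC$, and the radical is the set of elements of spectral radius zero. Over $K$ this foundation is missing. A residue field may be transcendental over $K$, and its topology need not come from an absolute value \cite[Example 2.15]{Kedlaya}. Accordingly, the known results on automatic continuity concern special classes of algebras. See \cite[Sections 3.7.5 and 3.8.2]{BGR} and \cite{Schikhof} for homomorphisms and uniqueness of the topology, \cite{vdP} for derivations of valued fields, and \cite{Raczka} for noetherian algebras. For complete valued fields, Theorem \ref{MainUniform}~(3) is a theorem of F.~K.~Schmidt \cite{Schmidt}, which we use in the proof. The vanishing of the radical of a uniform Banach algebra over an \emph{algebraically closed} field is due to A.~Escassut and N.~Ma\"inetti \cite{EM}.

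\section{Algebraic preliminaries}

A ring $A$ is \emph{semisimple} if $J(A)=0$. A \emph{field factor} of $A$ is an ideal $eA$, with $e$ idempotent, which is a field. Distinct field factors annihilate each other, and an ideal either contains a given field factor or is annihilated by it. A maximal ideal $\mm$ belongs to $\Ass_A(N)$ if and only if it kills a nonzero element of $N$.

\begin{lem}\label{Socle}
Let $A$ be semisimple and let $y\in A$ be a nonzero element killed by a maximal ideal $\mm$. Then $yA$ is a field factor.
\end{lem}

\begin{proof}
Every maximal ideal other than $\mm$ contains $y$, so $y\notin\mm$. Choose $e\in yA$ with $1-e\in\mm$. Then $(1-e)e=0$ and $(1-e)y=0$. Thus $e$ is idempotent and $yA=eA\cong A/\mm$.
\end{proof}

\section{Topological preliminaries}

Let $A$ be a Tate ring and let $\varpi\in A$ be any topologically nilpotent unit. If $A_0$ is a ring of definition containing $\varpi$, then $|a|=\inf\{2^{-n}:a\in\varpi^nA_0\}$ is a complete norm defining the topology, and
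\begin{equation}\label{Norm}
|a-b|\leq\max(|a|,|b|),\qquad |ab|\leq|a||b|,\qquad |1|\leq1,\qquad |\varpi a|=\tfrac12|a|.
\end{equation}
We always equip a Tate ring with a unit $\varpi$ and a norm satisfying \eqref{Norm}. The ring $A$ is \emph{uniform} if its subring $A^\circ$ of power-bounded elements is bounded. In that case we use the spectral norm $\lim|a^n|^{1/n}$. It defines the same topology \cite[Section 2.8]{KL}, satisfies \eqref{Norm} and $|a^n|=|a|^n$, and has unit ball $A^\circ$.

Nonarchimedean fields are complete and non-trivially valued. A Banach algebra over such a field $K$ is a Tate ring. Here we take $\varpi\in K$, and we raise all norms to a common positive power to achieve $|\varpi|=\frac12$.

If $|a|<1$, then $1+a$ has an inverse of norm at most $1$. It follows that $A^\times$ is open, inversion is continuous, and all maximal ideals, as well as $J(A)$, are closed. Quotients by closed ideals are Tate rings with the quotient norm. Direct factors of uniform Tate rings are uniform.

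\begin{lem}\label{Bounded}
If $\delta$ is a continuous derivation of a Tate ring $A$, there is a constant $C$ with $|\delta(a)|\leq C|a|$ for all $a\in A$.
\end{lem}

\begin{proof}
Choose $\varepsilon>0$ such that $|\delta(b)|\leq1$ for $|b|\leq\varepsilon$. Given $a\neq0$, choose $n\in\ZZ$ with $\varepsilon/2<|\varpi^na|\leq\varepsilon$. In the identity
\[
\delta(a)=\varpi^{-n}\delta(\varpi^na)-n\varpi^{-1}\delta(\varpi)a,
\]
the first term has norm at most $2^n\leq2|a|/\varepsilon$, and the second at most $2|\delta(\varpi)||a|$.
\end{proof}

\section{Differential preliminaries}

For an additive map $P:M\to N$ of $A$-modules and $a\in A$, put $[P,a](x)=P(ax)-aP(x)$. The only differential operator of order $\leq-1$ is zero. The map $P$ is a \emph{differential operator of order $\leq d$} if every $[P,a]$ is one of order $\leq d-1$. Orders add under composition, and derivations have order $\leq1$.

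\begin{lem}\label{DiffBasics}
Let $P:M\to N$ be a differential operator of order $\leq d$, where $d\geq0$.
\begin{enumerate}
\item $[P,e]=0$ for every idempotent $e\in A$.
\item $P(I^{k+d}M)\subset I^kN$ for every ideal $I$ and every $k\geq0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The operation $P\mapsto[P,e]$ is a difference of two commuting idempotent operations, so it equals its own cube. Its high powers kill $P$.

(2) This is clear if $k=0$ or $d=0$. In general, apply $P(ax)=aP(x)+[P,a](x)$ with $a\in I$ and $x\in I^{k+d-1}M$, and use induction on $k+d$.
\end{proof}

The next lemma is the algebraic input for Theorem \ref{MainSW}. For elements $u_1,\dots,u_n$ of a ring and $E\subset\{1,\dots,n\}$ we write $u_E=\prod_{i\in E}u_i$. An element of $A[1/z]$ is called \emph{regular} if it lies in the image of $A$.

\begin{lem}\label{Polar}
Let $A$ be a $\QQ$-algebra with a derivation $\delta$, and let $z\in A$ satisfy $zA+\delta(z)A=A$. Let $k\geq1$ and $n=k+1$. Let $u_1,\dots,u_n\in A[1/z]$ be such that $z^ku_E$ is regular for every $E\subset\{1,\dots,n\}$. Then there are $a_1,\dots,a_n\in A$ such that $\prod_{i=1}^n(u_i-a_i)$ is regular.
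\end{lem}

\begin{proof}
Put $R=A/zA$. The reduction map $a\mapsto\overline a$ extends to $A[1/\delta(z)]$, and this ring has the derivation $\partial=\delta(z)^{-1}\delta$. By the Leibniz rule,
\[
\tau:A\to R[[t]],\qquad\tau(a)=\sum_{j\geq0}\overline{\partial^ja}\;\frac{t^j}{j!}
\]
is a ring homomorphism. We have $\tau(z)=t$, so $\tau(z^ja)\equiv\overline a\,t^j$ modulo $t^{j+1}$. Hence $\tau$ induces bijections $z^jA/z^{j+1}A\to t^jR[[t]]/t^{j+1}R[[t]]$, and therefore isomorphisms
\begin{equation}\label{Zariski}
A/z^jA\cong R[t]/(t^j)\qquad(j\geq1).
\end{equation}
Extend $\tau$ to $A[1/z]\to R[[t]][1/t]$. By \eqref{Zariski}, an element $u$ is regular if and only if $\tau(u)\in R[[t]]$.

Write $\tau(u_i)=r_i+h_i$ with $r_i\in t^{-1}R[t^{-1}]$ and $h_i\in R[[t]]$. Each $r_i$ has a pole of order at most $k$. The product $r_1\cdots r_n=\prod(\tau(u_i)-h_i)$ is an $R[[t]]$-linear combination of the $\tau(u_E)$, so it lies in $t^{-k}R[[t]]$. It also lies in $t^{-k-1}R[t^{-1}]$. Therefore
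\[
r_1\cdots r_n=0.
\]
By \eqref{Zariski} we can choose $a_i\in A$ with $\tau(u_i-a_i)=r_i+g_i$ and $g_i\in t^{k^2}R[[t]]$. Every nonzero term in the expansion of $\prod(r_i+g_i)$ contains at least one $g_i$ and at most $k$ of the $r_i$. So this product lies in $R[[t]]$.
\end{proof}

\begin{rmk}
The isomorphism \eqref{Zariski} is a form of Zariski's lemma \cite{Zariski}. That derivations constrain almost integral elements is an idea which goes back to A.~Seidenberg \cite{Seidenberg}.
\end{rmk}

\section{Tools from automatic continuity theory}

We need the standard tools for maps that are merely additive, so we include proofs. Their sources are indicated at the end of the section. The following setting covers both differential operators and ring homomorphisms.

\begin{ass}\label{Setting}
$A$ is a ring with a unit $\varpi$. The $A$-modules $M$ and $N$ are complete for ultrametric group norms, every $a\in A$ acts continuously on both, and $|\varpi y|=\frac12|y|$ for $y\in N$. The map $\varphi:M\to N$ is additive, and $[\varphi,a]$ is continuous for every $a\in A$.
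\end{ass}

The \emph{separating module} $\fS(\varphi)$ is the set of all limits $\lim\varphi(x_i)$ with $x_i\to0$. It is the intersection of the groups $\cl(\varphi(U))$ over all open subgroups $U\subset M$, so it is closed. It is a submodule because the commutators $[\varphi,a]$ are continuous.

\begin{lem}\label{ClosedGraph}
Under Assumption \ref{Setting}, let $N'\subset N$ be a closed submodule. The induced map $M\to N/N'$ is continuous if and only if $\fS(\varphi)\subset N'$.
\end{lem}

\begin{proof}
Necessity is clear. For sufficiency consider the subgroups $M_n=\{x:|\varphi(x)|\leq2^{-n}\}$ for $n\in\ZZ$. By Baire's theorem some $\cl(M_r)$ is open. For $n\geq r$ choose an open subgroup $U$ on which $[\varphi,\varpi^{n-r}]$ is bounded by $2^{-n}$. Then $\varpi^{n-r}(M_r\cap U)\subset M_n$. The group $\cl(M_r\cap U)=\cl(M_r)\cap U$ is open, and $\varpi$ is a homeomorphism of $M$. Hence every $\cl(M_n)$ is open.

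Let $x\in\cl(M_n)$. We can successively choose $x_i\in M_i$ for $i\geq n$ so that $y_i=x-x_n-\dots-x_i$ lies in $\cl(M_{i+1})$ and $|y_i|\leq2^{-i}$. Then $y_i\to0$ and $\varphi(y_i)\to\varphi(x)-\sum_{i\geq n}\varphi(x_i)$. So $\varphi(x)$ is within $2^{-n}$ of $\fS(\varphi)$, which proves continuity.
\end{proof}

A closed submodule $S\subset N$ is \emph{stable} if for every sequence $a_1,a_2,\dots$ in $A$ the decreasing chain $\cl(a_1\cdots a_nS)$ is eventually constant. If $S$ is stable and $f$ is a continuous $A$-linear map, then $\cl(f(S))$ is stable.

\begin{lem}\label{Stability}
Under Assumption \ref{Setting}, the module $S=\fS(\varphi)$ is stable.
\end{lem}

\begin{proof}
Put $b_n=a_1\cdots a_n$ and $S_n=\cl(b_nS)$. If this chain is not eventually constant, we may group the $a_i$ into blocks and assume that $S_{n+1}\neq S_n$ for all $n$. Let $Q_n:N\to N/S_{n+1}$ be the projection.

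The map $Q_nb_{n+1}\varphi$ factors through $M\to N/S$, so it is continuous by Lemma \ref{ClosedGraph}. Hence $Q_n\varphi b_{n+1}$ is continuous. In contrast, $Q_n\varphi b_n$ is unbounded on every neighbourhood of zero. Indeed, $Q_n(b_nS)$ is a nonzero module, so it is unbounded. And if $x_i\to0$ and $\varphi(x_i)\to s$, then $Q_n\varphi(b_nx_i)\to Q_n(b_ns)$.

We can therefore choose $x_1,x_2,\dots\in M$ inductively so that
\begin{enumerate}
\item $|x_n|\leq2^{-n}$ and $|a_j\cdots a_nx_n|\leq2^{-n}$ for $j\leq n$,
\item $|Q_j\varphi(b_nx_n)|\leq1$ for $j<n$,
\item $|Q_n\varphi(b_nx_n)|>\max\bigl(n,|\varphi(\sum_{j<n}b_jx_j)|\bigr)$.
\end{enumerate}
Let $x=\sum b_jx_j$. By (1), the tail $\sum_{j>n}b_jx_j$ is $b_{n+1}$ times the convergent series $\sum_{j>n}a_{n+2}\cdots a_jx_j$. By (2) and the continuity of $Q_n\varphi b_{n+1}$, the image of this tail under $Q_n\varphi$ has norm at most $1$. Now (3) gives $|\varphi(x)|\geq|Q_n\varphi(x)|>n$ for all $n$, a contradiction.
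\end{proof}

\begin{lem}\label{Minimal}
Let $S\subset N$ be a nonzero stable submodule.
\begin{enumerate}
\item There is a nonzero closed submodule $T\subset S$ such that, for each $a\in A$, either $aT=0$ or $\cl(aT)=T$.
\item If $N$ satisfies \eqref{Krull}, there are a maximal ideal $\mm\in\Ass_A(S)$ and $k\geq1$ with $S\not\subset\cl(\mm^kN)$.
\end{enumerate}
\end{lem}

\begin{proof}
If (1) failed, we could choose $a_1,a_2,\dots$ making $\cl(a_1\cdots a_nS)$ a strictly decreasing chain of nonzero modules. For (2), choose $\mm$ and $k$ with $T\not\subset\cl(\mm^kN)$. If some $a\in\mm$ had $\cl(aT)=T$, we would get $T=\cl(a^kT)\subset\cl(\mm^kN)$. Hence $\mm T=0$.
\end{proof}

\begin{lem}\label{StableIdeals}
In a semisimple Tate ring, a stable ideal is a finite sum of field factors. In any Tate ring, a stable ideal is contained in all but finitely many maximal ideals.
\end{lem}

\begin{proof}
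Let $S$ be a stable ideal of a semisimple Tate ring $A$. If $S$ contained infinitely many field factors $e_nA$, the sequence $a_n=1-e_n$ would contradict stability. Let $eA$ be the sum of the field factors contained in $S$. The ideal $(1-e)S$ is closed and stable, and contains no field factor. Since $N=A$ satisfies \eqref{Krull}, Lemmas \ref{Minimal}~(2) and \ref{Socle} show that $(1-e)S=0$. The second assertion follows by applying the first to the closure of the image of the ideal in $A/J(A)$.
\end{proof}

Our last tool replaces Cohen's factorization theorem. The usual proof of that theorem needs a small scalar $\gamma$ with $|1-\gamma|<1$, and no such scalar exists here. We get around this by allowing a sum of two products.

\begin{lem}\label{Cohen}
Let $I$ be a closed ideal of a Tate ring $A$. Suppose that there is a bounded sequence $w_l\in1+I$ with $w_lg\to0$ for all $g\in I$. Then every $g\in I$ has the form $ab+a'b'$ with $a,a',b,b'\in I$.
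\end{lem}

\begin{proof}
Fix $g\in I$ and let $C=\sup|w_l|$. We construct $a_n\in\varpi^n+I$, $a_n'\in\varpi^{2n}+I$ and $b_n,b_n'\in A$ such that $a_nb_n+a_n'b_n'=1$ and
\[
|a_{n+1}-a_n|,\ |a'_{n+1}-a'_n|\leq2^{-n}C,\qquad|(b_{n+1}-b_n)g|,\ |(b'_{n+1}-b'_n)g|\leq2^{-n}.
\]
The limits $a,a',b,b'$ of $a_n$, $a_n'$, $b_ng$, $b_n'g$ then have the required properties.

Start with $a_0=a_0'=b_0=1$ and $b_0'=0$. Given the terms of index $n$, put
\[
\alpha_l=a_n-\varpi^n(1-\varpi)w_l\in\varpi^{n+1}+I,\qquad\alpha'_l=a'_n-\varpi^{2n}(1-\varpi^2)w_l\in\varpi^{2n+2}+I.
\]
Regard $w=(w_l)$, $\alpha=(\alpha_l)$ and $\alpha'=(\alpha'_l)$ as elements of the $A$-algebra of bounded sequences modulo null sequences. In this algebra $wI=0$, so $wa_n=\varpi^nw$ and $wa_n'=\varpi^{2n}w$. It follows that
\[
(1+\varpi)\varpi^{-n}w\alpha-\varpi^{-2n}w\alpha'=\varpi w.
\]
Thus the ideal $(\alpha,\alpha')$ contains $w$, hence $a_n$ and $a_n'$, hence $1$. In other words, there are bounded sequences $c_l,c_l'$ in $A$ with $\alpha_lc_l+\alpha'_lc'_l\to1$. After dividing by this sum we may assume that it equals $1$ for large $l$.

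We have $\alpha_lb_n+\alpha'_lb'_n=1-w_lh$, with $h\in A$ independent of $l$. So for large $l$,
\[
\alpha_l(b_n+w_lhc_l)+\alpha'_l(b'_n+w_lhc'_l)=1.
\]
Since $w_lg\to0$, the four factors in this equation can serve as $a_{n+1}$, $b_{n+1}$, $a'_{n+1}$, $b'_{n+1}$ once $l$ is large enough.
\end{proof}

\begin{rmk}
Lemma \ref{ClosedGraph} is proved by Banach's closed graph argument. Lemma \ref{Stability} and its proof are an additive version of the stability lemma of Jewell--Sinclair \cite{JewellSinclair}, which was brought to the nonarchimedean setting in \cite{Raczka}. Lemma \ref{Minimal}~(1) is the device behind the prime ideal theorems of Bade--Curtis \cite{BadeCurtis} and J.~Cusack \cite{Cusack}. Lemma \ref{Cohen} is modelled on P.~J.~Cohen's argument \cite{Cohen}.
\end{rmk}

\section{The radical of a uniform Tate ring}

In any Tate ring, the distance from a unit $u$ to the non-units is at least $|u^{-1}|^{-1}$. In a uniform ring this bound is sharp up to a constant.

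\begin{lem}\label{Distance}
Let $A\neq0$ be a uniform Tate ring with its spectral norm. For every $u\in A^\times$ there is a non-unit $u_\infty$ with $|u-u_\infty|\leq32\,|u^{-1}|^{-1}$.
\end{lem}

\begin{proof}
Put $d(u)=|u^{-1}|^{-1}$ for units and $d(u)=0$ for non-units. We claim that for every $u\in A$ there is $u'\in A$ with
\begin{equation}\label{Step}
|u'-u|\leq32\,d(u),\qquad d(u')\leq\tfrac12d(u).
\end{equation}
For a non-unit take $u'=u$. Let $u$ be a unit and $v=u^{-1}$. The claim is unchanged if we multiply $u$ by a power of $\varpi$, so we may assume that $1\leq|v|<2$. Then $d(u)>\frac12$.

If $d(u-\varpi^{-1})\leq\frac14$, take $u'=u-\varpi^{-1}$. Otherwise $y=(u-\varpi^{-1})^{-1}$ exists and $|y|<4$, and we take $u'=u^2y$. Using $uy=1+\varpi^{-1}y$ we find
\[
u'-u=\varpi^{-1}+\varpi^{-2}y,\qquad(u')^{-1}=v-\varpi^{-1}v^2.
\]
The first element has norm at most $16$. Since $|v^2|=|v|^2$, the second has norm $2|v|^2\geq2|v|$. This proves \eqref{Step}.

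Iterating, we obtain a Cauchy sequence $u=u_0,u_1,\dots$ with $d(u_n)\to0$, whose limit satisfies $|u_\infty-u|\leq32\,d(u)$. The limit is not a unit, because $d$ is positive and continuous on the open set $A^\times$.
\end{proof}

\begin{prop}\label{UniformSemisimple}
Let $A$ be a uniform Tate ring. Then $J(A)=0$. If $A$ is a field, its spectral norm is multiplicative.
\end{prop}

\begin{proof}
If $J(A)\neq0$, it contains an element $f$ with $|f|>32$. Apply Lemma \ref{Distance} to $u=(1+f)^{-1}\in1+J(A)$. We get a non-unit $u_\infty$ with $|u_\infty-u|<1$. But $u_\infty$ is congruent modulo $J(A)$ to the unit $1+(u_\infty-u)$, a contradiction.

If $A$ is a field, then $u_\infty=0$ in Lemma \ref{Distance}, so $|u||u^{-1}|\leq32$ for all $u\neq0$. Applying this to the powers of $u$ gives $|u||u^{-1}|\leq1$. Hence $|u||a|\leq|u||u^{-1}||ua|\leq|ua|$ for all $a\in A$.
\end{proof}

\begin{rmk}
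The assertion about fields is the case of Tate rings in a question of K.~Kedlaya \cite[Question 3.1]{Kedlaya}, who settled it, in particular, over densely valued fields and for perfectoid rings. We need it only for Theorem \ref{MainUniform}~(3).
\end{rmk}

\section{Automatic continuity over semisimple rings}

In this section we prove Theorem \ref{MainUniform} and Corollary \ref{MainPerfectoid}.

\begin{prop}\label{SemisimpleOperators}
Let $A$ be a semisimple Tate ring. Every differential operator $P:A\to A$ is continuous off finitely many fields.
\end{prop}

\begin{proof}
By Lemma \ref{DiffBasics}~(1), differential operators preserve all direct factors of $A$.

\medskip\noindent
\textit{Step 1. If $P$ is continuous on every field factor, it is continuous.} The commutators $[P,a]$ inherit the hypothesis, so they are continuous by induction on the order. By Lemmas \ref{Stability} and \ref{StableIdeals}, $\fS(P)$ is a sum of field factors. For each field factor $eA$ the map $eP=Pe$ is continuous, so $e\fS(P)=0$. Hence $\fS(P)=0$, and Lemma \ref{ClosedGraph} applies.

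\medskip\noindent
\textit{Step 2. If $P$ is bounded on a neighbourhood of zero, it is continuous.} Again the commutators inherit the hypothesis and are continuous by induction. Then $\fS(P)$ is a bounded ideal, so it is zero.

\medskip\noindent
\textit{Step 3. Conclusion.} Suppose that $P$ is discontinuous on infinitely many field factors $e_nA$. By Step 2 applied to $Pe_n$, there are $x_n\in e_nA$ with $|x_n|\leq2^{-n}$ and $|P(x_n)|\geq n|e_n|$. For $x=\sum x_n$ we have $e_nP(x)=P(x_n)$. So $|P(x)|\geq n$ for all $n$, which is impossible. Thus $P$ is discontinuous on only finitely many field factors. If $eA$ is their sum, then $(1-e)P$ is continuous by Step 1.
\end{proof}

\begin{prop}\label{Homomorphisms}
Let $\varphi:A\to B$ be a ring homomorphism of Tate rings, with $B$ semisimple. Assume that $\varphi$ maps some unit to a topologically nilpotent element. (This is automatic if $\varphi$ is bijective, or if $A$ and $B$ are Banach $\QQ_p$-algebras.)
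\begin{enumerate}
\item If $\varphi$ is discontinuous, then $\nn\mapsto\varphi^{-1}(\nn)$ is constant on a nonempty Zariski open set of maximal ideals of $B$.
\item If $\varphi$ is bijective, it is a homeomorphism off finitely many fields.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\varpi\in A^\times$ have topologically nilpotent image, and use $\varphi(\varpi)$ to define the norm of $B$. Regard $B$ as an $A$-module through $\varphi$. Then Assumption \ref{Setting} holds for $M=A$ and $N=B$, with $[\varphi,a]=0$.

(1) Take $T\subset\fS(\varphi)$ as in Lemma \ref{Minimal}~(1). The maximal ideals $\nn\not\supset T$ form an open set, which is nonempty because $B$ is semisimple. Fix such an $\nn$. If $\varphi(a)T=0$, then $\varphi(a)\in\nn$. Otherwise $\varphi(a)T$ is dense in $T$, and $\varphi(a)\notin\nn$ because $\nn$ is closed. Thus $\varphi^{-1}(\nn)=\Ann_A(T)$.

(2) Now $\fS(\varphi)$ is a stable ideal of $B$, so it is a finite sum of field factors. Let $B'$ be the complementary factor and $A'=\varphi^{-1}(B')$. By Lemma \ref{ClosedGraph} the isomorphism $A'\to B'$ is continuous. Its inverse has a closed graph, hence zero separating module, and is continuous by the same lemma.
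\end{proof}

\begin{proof}[Proof of Theorem \ref{MainUniform}]
Parts (1) and (2) and the last assertion follow from Propositions \ref{UniformSemisimple}, \ref{SemisimpleOperators} and \ref{Homomorphisms}.

For (3), let $L$ be a field factor on which the isomorphism is not a homeomorphism. By Proposition \ref{UniformSemisimple}, $L$ is complete for two inequivalent non-trivial absolute values. Schmidt's theorem says that a field with two independent non-trivial henselian valuations is separably closed \cite[Theorem 4.4.1]{EP}. The separable closure of a nonarchimedean field is dense in its algebraic closure \cite[Section 3.4.1]{BGR}. Hence $L$ is algebraically closed.

Conversely, let $L$ be an algebraically closed field factor of $A$. Its open unit disc is uncountable, so it contains an element $t$ transcendental over the prime field. There is an automorphism of $L$ sending $t$ to $t^{-1}$. It is discontinuous, and it extends to $A$ by the identity on the complementary factor.
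\end{proof}

\begin{proof}[Proof of Corollary \ref{MainPerfectoid}]
A perfectoid Tate ring is uniform by definition \cite{Fontaine}. The assertion about topologies is therefore Theorem \ref{MainUniform}~(2) for the identity map.

Let $\delta$ be a derivation. It is continuous by Theorem \ref{MainUniform}~(1), so $C=\sup_{a\in A^\circ}|\delta(a)|$ is finite by Lemma \ref{Bounded}. As $A$ is perfectoid, we may assume that $p\in\varpi^pA^\circ$ and that each $a\in A^\circ$ has the form $b^p+\varpi^pc$ with $b,c\in A^\circ$. Then
\[
\delta(a)=pb^{p-1}\delta(b)+p\varpi^{p-1}c\,\delta(\varpi)+\varpi^p\delta(c).
\]
This gives $C\leq2^{-p}C$, so $\delta$ vanishes on $A^\circ$ and hence on $A=A^\circ[1/\varpi]$.
\end{proof}

\section{Invariance of the radical}

We now prove Theorem \ref{MainSW}. The following proposition is the main step.

\begin{prop}\label{Key}
Let $A$ be a Tate ring containing $\QQ$, with a derivation $\delta$. Suppose that $z\in A$ and $k\geq1$ satisfy
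\[
zA+\delta(z)A=A,\qquad z^k\in\cl(z^{k+1}A).
\]
Then $z$ is a unit.
\end{prop}

\begin{proof}
Put $I=\cl(z^kA)$ and $n=k+1$. The second hypothesis and induction give
\begin{equation}\label{Descent}
I=\cl(z^jA)\qquad\text{for all }j\geq k.
\end{equation}
For $u=(u_1,\dots,u_n)\in A^n$ let $\xi(u)=(z^ku_E)_E\in A^{2^n}$, where $E$ runs over the subsets of $\{1,\dots,n\}$. Let $X$ be the closure of $\xi(A^n)$. It is a complete metric space. For $x=(x_E)\in X$ we write $x_i$ for $x_{\{i\}}$.

\medskip\noindent
\textit{Step 1. A category argument.} The identities $z^k\prod_{i\in E}x_i=z^{k|E|}x_E$ hold on $\xi(A^n)$, hence on $X$. They show that the fractions $x_i/z^k$ satisfy the hypothesis of Lemma \ref{Polar}. Consequently $X=\bigcup_{r\geq1}X_r$, where $X_r$ is the set of those $x$ for which there exist $a_1,\dots,a_n,b\in A$ of norm at most $r$ with
\begin{equation}\label{Relation}
z^r\Bigl(\prod_{i=1}^n(x_i-z^ka_i)-z^{kn}b\Bigr)=0.
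\end{equation}
By Baire's theorem we can fix $r$ such that $\cl(X_r)$ contains a nonempty open subset $\Omega$ of $X$. Fix also $\lambda=\varpi^{-s}$ with $2^s>r$.

\medskip\noindent
\textit{Step 2. There are $u_1,\dots,u_n\in\lambda+I$ with $\xi(u)\in\Omega$.} Start with any $u\in A^n$ such that $\xi(u)\in\Omega$. By \eqref{Descent} with $j=2k$, there is $c\in A$ for which $\varepsilon=z^k(\lambda+z^kc-u_1)$ is as small as we please. Replace $u_1$ by $\lambda+z^kc\in\lambda+I$. This changes $z^ku_E$ by $\varepsilon u_{E\setminus\{1\}}$ if $1\in E$, and leaves the other coordinates alone. So $\xi(u)$ stays in $\Omega$ if $\varepsilon$ is small enough. Now treat $u_2,\dots,u_n$ in the same way, one at a time.

\medskip\noindent
\textit{Step 3. The ideal $I$ satisfies the hypothesis of Lemma \ref{Cohen}.} Fix $u$ as in Step 2. Choose points $x^{(l)}\in X_r$ converging to $\xi(u)$, and let $a_{i,l}$ and $b_l$ be the corresponding coefficients in \eqref{Relation}. The sequence
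\[
W_l=\prod_{i=1}^n(u_i-a_{i,l})-b_l
\]
is bounded. Since $x_i^{(l)}\to z^ku_i$ and the $a_{i,l}$ are bounded, \eqref{Relation} gives $z^{r+kn}W_l\to0$. Modulo $I$, the element $W_l$ is congruent to
\[
V_l=\prod_{i=1}^n(\lambda-a_{i,l})-b_l=\lambda^n\Bigl(\prod_{i=1}^n(1-\varpi^sa_{i,l})-\varpi^{sn}b_l\Bigr).
\]
By the choice of $s$, the expression in large brackets is at distance less than $1$ from $1$. So $V_l$ is a unit and $|V_l^{-1}|\leq1$. Thus $w_l=V_l^{-1}W_l$ is a bounded sequence in $1+I$ with $w_lz^{r+kn}\to0$. By boundedness and \eqref{Descent}, we have $w_lg\to0$ for every $g\in I$.

\medskip\noindent
\textit{Step 4. Conclusion.} By Lemma \ref{Cohen} we have $I=I^2$, so $\delta(I)\subset I$ by the Leibniz rule. In particular $\delta^k(z^k)\in I$. Suppose that a maximal ideal $\mm$ contains $z$. Being closed, it contains $I$. Since $\delta^k(z^k)\equiv k!\,\delta(z)^k$ modulo $zA$, it also contains $\delta(z)$. This contradicts the first hypothesis.
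\end{proof}

\begin{prop}\label{Dichotomy}
Let $A$ be a Tate ring containing $\QQ$, with a derivation $\delta$. Let $\mm$ be a maximal ideal with $\delta(\mm)\not\subset\mm$. Then for every $j\geq0$ the map $A\to A/\mm$ induced by $\delta^j$ is continuous.
\end{prop}

\begin{proof}
We define closed ideals $0=S_0\subset S_1\subset\cdots$ such that $\delta^j$ is continuous modulo $S_j$. Suppose that $S_0,\dots,S_{j-1}$ are defined. The formula
\[
[\delta^j,a]=\sum_{i<j}\binom ji\delta^{j-i}(a)\,\delta^i
\]
shows that the map $A\to A/S_{j-1}$ induced by $\delta^j$ satisfies Assumption \ref{Setting}. Let $S_j/S_{j-1}$ be its separating module. It is a stable ideal of $A/S_{j-1}$ by Lemma \ref{Stability}, and $\delta^j$ is continuous modulo $S_j$ by Lemma \ref{ClosedGraph}. It suffices to prove that every $S_j$ lies in $\mm$. Suppose that $S_j\not\subset\mm$.

\medskip\noindent
\textit{Step 1. There is $z\in\mm$ with $zA+\delta(z)A=A$ and $zA+S_j=A$.} By Lemma \ref{StableIdeals} applied to each $S_i/S_{i-1}$, only finitely many maximal ideals fail to contain $S_j$. Let these be $\mm,\mm_1,\dots,\mm_q$, and put $\mathfrak b=S_j\mm_1\cdots\mm_q$. Then $\mm$ is the only maximal ideal not containing $\mathfrak b$, and $\mathfrak b+\mm^2=A$.

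Pick $z_0\in\mm$ with $\delta(z_0)\notin\mm$. Choose $z$ congruent to $z_0$ modulo $\mm^2$ and to $1$ modulo $\mathfrak b$. Then $\mm$ is the only maximal ideal containing $z$. It does not contain $S_j$, and it does not contain $\delta(z)$ because $\delta(\mm^2)\subset\mm$.

\medskip\noindent
\textit{Step 2. We have $z^k\in\cl(z^{k+1}A)$ for some $k\geq1$.} Let $Z=\bigcap_l\cl(z^lA)$. We show by induction on $i$ that $z^{k_i}S_i\subset Z$ for some $k_i\geq1$. This is trivial for $i=0$. Since $S_i/S_{i-1}$ is stable, there is $h$ with $z^hS_i\subset\cl(z^lS_i+S_{i-1})$ for all $l$. Therefore
\[
z^{h+k_{i-1}}S_i\subset\cl(z^lA+Z)=\cl(z^lA)\qquad\text{for all }l,
\]
which completes the induction. For $k=k_j$, Step 1 gives $z^k\in z^{k+1}A+z^kS_j\subset\cl(z^{k+1}A)$.

\medskip
Proposition \ref{Key} now shows that $z$ is a unit, although $z\in\mm$.
\end{proof}

Continuous derivations are handled by the classical method of exponentiation (cf.\ \cite{SW}, \cite{Sinclair}).

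\begin{lem}\label{Exponential}
Let $K$ have characteristic zero. A continuous derivation $\delta$ of a Banach $K$-algebra $B$ preserves $J(B)$.
\end{lem}

\begin{proof}
Take $C$ as in Lemma \ref{Bounded}, and $c>0$ with $|j!|\geq c^j$ in $K$ for all $j$. For $\lambda\in K^\times$ with $|\lambda|C<c$, the series $\sigma_\lambda=\sum_j(\lambda\delta)^j/j!$ converges. Since $\lambda\delta$ is a derivation, $\sigma_\lambda$ is a ring automorphism with inverse $\sigma_{-\lambda}$. It therefore preserves $J(B)$. For $a\in J(B)$ we have
\[
\bigl|\lambda^{-1}(\sigma_\lambda(a)-a)-\delta(a)\bigr|\leq|\lambda|(C/c)^2|a|.
\]
Letting $\lambda\to0$ we get $\delta(a)\in J(B)$, because $J(B)$ is closed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainSW}]
For (1) we must show that $\delta(J(A))\subset\mm$ for every maximal ideal $\mm$. This is clear if $\delta(\mm)\subset\mm$. Otherwise the maps $\psi_j:A\to A/\mm$ induced by $\delta^j$ are continuous by Proposition \ref{Dichotomy}. Then $\pp=\bigcap_{j\geq0}\ker\psi_j$ is a closed ideal with $\pp\subset\mm$ and $\delta(\pp)\subset\pp$.

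Suppose that $x_i\to0$ in $A$ and that $\delta(x_i)\to y$ modulo $\pp$. Each $\psi_j$ factors continuously through $A/\pp$, so $\psi_j(y)=\lim_i\psi_{j+1}(x_i)=0$. Thus $y\in\pp$. By Lemma \ref{ClosedGraph}, $\delta$ is continuous modulo $\pp$, and so it induces a continuous derivation of $B=A/\pp$. This derivation preserves $J(B)$ by Lemma \ref{Exponential}. The image of $J(A)$ lies in $J(B)$, and $J(B)\subset\mm/\pp$. Hence $\delta(J(A))\subset\mm$.

Part (2) is Proposition \ref{SemisimpleOperators} for the ring $A/J(A)$.
\end{proof}

\begin{rmk}
Elements with $z^k\in\cl(z^{k+1}A)$ are G.~R.~Allan's elements of \emph{finite closed descent} \cite{Allan}. The plan of reducing to such an element, and then setting an algebraic consequence of $\delta$ against an analytic construction, is that of Thomas \cite{Thomas}. Lemma \ref{Polar}, the category argument and Lemma \ref{Cohen} take the place of his recalcitrant systems. The passage to $A/\pp$ follows \cite{Thomas2}.
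\end{rmk}

\section{A criterion for Banach modules}

To construct discontinuous operators we use the following result of R\k{a}czka.

\begin{prop}[{\cite[Proposition 7.1]{Raczka}}]\label{Fields}
Let $K$ have characteristic zero, and let $L$ be a Banach $K$-algebra that is a field with $[L:K]=\infty$. Then $L$ has a discontinuous $K$-linear derivation.
\end{prop}

\begin{proof}[Proof of Theorem \ref{MainModules}]
(1)$\implies$(2). Let $P$ be a discontinuous $K$-linear operator of least possible order $d$. It satisfies Assumption \ref{Setting}, so $\fS(P)$ is nonzero and stable. By Lemma \ref{Minimal}~(2) there are a maximal ideal $\mm\in\Ass_A(N)$ and $k\geq1$ such that the induced map $M\to N/\cl(\mm^kN)$ is discontinuous. This map kills $\mm^{k+d}M$ by Lemma \ref{DiffBasics}~(2). A linear map that kills a closed subspace of finite codimension is continuous, so $\mm^{k+d}M$ is not such a subspace. The characteristic of $K$ has not been used.

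\medskip
(2)$\implies$(1). Put $L=A/\mm$. A nonzero element of $N$ killed by $\mm$ defines a continuous $A$-linear injection $\iota:L\to N$. If $\psi:M\to L$ is $K$-linear and $\iota\psi$ is continuous, then $\psi$ has a closed graph and is continuous. So it suffices to find a discontinuous $K$-linear differential operator $M\to L$.

\medskip\noindent
\textit{Case 1: $[L:K]=\infty$.} By (2) we have $\mm M\neq M$, so there is an $A$-linear surjection $\psi:M\to L$. If it is discontinuous, we are done. If it is continuous, it is open. Its composite with the derivation from Proposition \ref{Fields} is then a discontinuous differential operator.

\medskip\noindent
\textit{Case 2: $[L:K]<\infty$.} There is a discontinuous linear functional $f:M\to K$ that kills $\mm^kM$. Indeed, if $\mm^kM$ is not closed, take one that does not kill its closure. If it is closed, take an unbounded functional on the infinite-dimensional Banach space $M/\mm^kM$.

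Since $L/K$ is separable, the map $A/\mm^k\to L$ has a $K$-algebra section $s$. This makes $M/\mm^kM$ a vector space over $L$. The trace form of $L/K$ is nondegenerate, so $f=\operatorname{Tr}_{L/K}\circ\,\psi$ for an $L$-linear map $\psi:M/\mm^kM\to L$. As a map on $M$, $\psi$ is discontinuous. For $a\in A$ we have $[\psi,a]=\psi\circ(a-s(\overline a))$. This map is again $L$-linear, and $a-s(\overline a)\in\mm/\mm^k$. Hence all $k$-fold commutators of $\psi$ vanish, and $\psi$ is a differential operator.
\end{proof}

\section{Examples}

We end with some applications, and with examples that show the role of the hypotheses.

\begin{ex}[Vector bundles]
Let $A$ be a uniform Tate ring without field factors, for instance a uniform domain that is not a field. Every differential operator between finite projective $A$-modules is continuous. To see this, write the modules as summands of free modules and apply Theorem \ref{MainUniform} to the matrix entries. Examples include the bounded analytic functions on an open polydisc, Tate algebras in infinitely many variables, and the perfectoid algebras $\CC_p\langle T^{1/p^\infty}\rangle$. Each of these rings is a Tate ring for exactly one topology.
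\end{ex}

\begin{ex}[Semisimple algebras]
Let $A$ be a semisimple Banach $K$-algebra with $\operatorname{char}K=0$. By Lemma \ref{Socle}, the maximal ideals in $\Ass_A(A)$ are the complements of the field factors. Theorem \ref{MainModules} thus says that all $K$-linear differential operators on $A$ are continuous if and only if every field factor is finite over $K$.

For other modules the residue fields no longer decide the matter. Let $A=K\langle T_1,T_2,\dots\rangle$ and let $\mm$ be the kernel of evaluation at the origin. Then $\mm^2$ has infinite codimension. So there is a discontinuous differential operator $A\to A/\mm$, although $A/\mm=K$.
\end{ex}

\begin{ex}[Derivations into the radical]
Let $A$ be a Banach $\QQ_p$-algebra such that $A/J(A)$ is perfectoid and has no field factors. By Theorem \ref{MainSW} and Corollary \ref{MainPerfectoid}, every derivation of $A$ maps into $J(A)$. For these algebras the Singer--Wermer conjecture holds in its original form. Field factors have to be excluded, as $A=\CC_p$ shows.
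\end{ex}

\begin{ex}[Spectral radius zero]
Let $A$ be as in Theorem \ref{MainSW}, and let $\mathfrak r\subset J(A)$ be the closed ideal of elements of spectral radius zero. If $A/\mathfrak r$ is uniform, then $\mathfrak r=J(A)$ by Proposition \ref{UniformSemisimple}, so all derivations preserve $\mathfrak r$. We do not know whether they preserve $\mathfrak r$ in general.
\end{ex}

\begin{ex}[Necessity of the hypotheses]
Theorem \ref{MainSW}~(1) fails in characteristic $p$, since the derivation $d/dz$ of $K[z]/(z^p)$ sends $z$ to $1$. Theorem \ref{MainSW}~(2) fails if one does not divide by the radical. Indeed, let $V$ be an infinite-dimensional Banach space with zero multiplication. Any discontinuous linear endomorphism of $V$ defines a derivation of $K\oplus V$. Finally, Theorem \ref{MainUniform}~(2) does not extend from Tate rings to Huber rings, because $\ZZ_p[[T]]$ is complete and uniform for both the $p$-adic and the $(p,T)$-adic topology.
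\end{ex}

\begin{thebibliography}{99}

\bibitem{Allan} G.~R. Allan, \emph{Embedding the algebra of formal power series in a Banach algebra}, Proc. London Math. Soc. (3) 25 (1972), 329--340.

\bibitem{BadeCurtis} W.~G. Bade and P.~C. Curtis, Jr., \emph{Prime ideals and automatic continuity problems for Banach algebras}, J. Funct. Anal. 29 (1978), 88--103.

\bibitem{BGR} S.~Bosch, U.~G\"untzer, and R.~Remmert, \emph{Non-Archimedean analysis}, Grundlehren Math. Wiss. 261, Springer, 1984.

\bibitem{Cohen} P.~J. Cohen, \emph{Factorization in group algebras}, Duke Math. J. 26 (1959), 199--205.

\bibitem{Cusack} J.~Cusack, \emph{Automatic continuity and topologically simple radical Banach algebras}, J. London Math. Soc. (2) 16 (1977), 493--500.

\bibitem{Dales} H.~G. Dales, \emph{Banach algebras and automatic continuity}, London Math. Soc. Monogr. (N.S.) 24, Clarendon Press, 2000.

\bibitem{EP} A.~J. Engler and A.~Prestel, \emph{Valued fields}, Springer Monogr. Math., Springer, 2005.

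\bibitem{EM} A.~Escassut and N.~Ma\"inetti, \emph{Spectral semi-norm of a $p$-adic Banach algebra}, Bull. Belg. Math. Soc. Simon Stevin 5 (1998), 79--91.

\bibitem{Fontaine} J.-M. Fontaine, \emph{Perfecto\"ides, presque puret\'e et monodromie-poids (d'apr\`es Peter Scholze)}, Ast\'erisque 352 (2013), 509--534.

\bibitem{JewellSinclair} N.~P. Jewell and A.~M. Sinclair, \emph{Epimorphisms and derivations on $L^1(0,1)$ are continuous}, Bull. London Math. Soc. 8 (1976), 135--139.

\bibitem{Johnson} B.~E. Johnson, \emph{Continuity of derivations on commutative algebras}, Amer. J. Math. 91 (1969), 1--10.

\bibitem{JS} B.~E. Johnson and A.~M. Sinclair, \emph{Continuity of derivations and a problem of Kaplansky}, Amer. J. Math. 90 (1968), 1067--1073.

\bibitem{Kaplansky} I.~Kaplansky, \emph{Ring isomorphisms of Banach algebras}, Canad. J. Math. 6 (1954), 374--381.

\bibitem{Kedlaya} K.~S. Kedlaya, \emph{On commutative nonarchimedean Banach fields}, Doc. Math. 23 (2018), 171--188.

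\bibitem{KL} K.~S. Kedlaya and R.~Liu, \emph{Relative $p$-adic Hodge theory: foundations}, Ast\'erisque 371 (2015).

\bibitem{vdP} M.~van der Put, \emph{Continuous derivations of valued fields}, Bull. Soc. Math. France 101 (1973), 71--112.

\bibitem{Raczka} F.~R\k{a}czka, \emph{Continuity of differential operators for nonarchimedean Banach algebras}, arXiv:2504.10209, 2025.

\bibitem{Schikhof} W.~H. Schikhof, \emph{Uniqueness of Banach algebra topology for a class of non-Archimedean algebras}, Indag. Math. 46 (1984), 47--49.

\bibitem{Schmidt} F.~K. Schmidt, \emph{Mehrfach perfekte K\"orper}, Math. Ann. 108 (1933), 1--25.

\bibitem{Seidenberg} A.~Seidenberg, \emph{Derivations and integral closure}, Pacific J. Math. 16 (1966), 167--173.

\bibitem{Sinclair} A.~M. Sinclair, \emph{Continuous derivations on Banach algebras}, Proc. Amer. Math. Soc. 20 (1969), 166--170.

\bibitem{SW} I.~M. Singer and J.~Wermer, \emph{Derivations on commutative normed algebras}, Math. Ann. 129 (1955), 260--264.

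\bibitem{Thomas} M.~P. Thomas, \emph{The image of a derivation is contained in the radical}, Ann. of Math. (2) 128 (1988), 435--460.

\bibitem{Thomas2} M.~P. Thomas, \emph{Primitive ideals and derivations on non-commutative Banach algebras}, Pacific J. Math. 159 (1993), 139--152.

\bibitem{Zariski} O.~Zariski, \emph{Studies in equisingularity I. Equivalent singularities of plane algebroid curves}, Amer. J. Math. 87 (1965), 507--536.

\end{thebibliography}

\end{document}
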